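# Invariant eigendistributions on an arbitrary real symmetric pair

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g=\mathfrak h\oplus\mathfrak q$ be any real reductive symmetric pair. We prove that the $H$-invariant eigendistributions on $\mathfrak q$ with a given regular infinitesimal character form a space of dimension $\sum_{\mathfrak a}[W:W_H(\mathfrak a)]$, the sum running over the classes of Cartan subspaces. A basis is obtained by analytic continuation of Fourier transforms of regular orbits. For the nice pairs of Sekiguchi, the formula holds for every infinitesimal character. On the symmetric space $G/H$, we obtain a convergent expansion of invariant eigendistributions at each semisimple point, and the corresponding dimension formula for their germs.

*Keywords: symmetric pair, invariant eigendistribution, orbital integral, local expansion.*

## Introduction

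This article determines the invariant eigendistributions with regular infinitesimal character on the tangent space of every real reductive symmetric space.

For reductive Lie algebras the theory is due to Harish-Chandra [HC], and Rossmann [Ro] represented the solutions by contour integrals. Rank one was treated by Cerezo, van Dijk, Kowata and Ochiai [Ce, vD, Ko, Oc]. In higher rank, Sekiguchi [Se] singled out the *nice* pairs, on which no invariant eigendistribution is supported in the singular set. The papers [LS, GL] on these pairs concern the regularity of solutions, and do not count or construct them. For $(\mathfrak{gl}(4,\mathbb R),\mathfrak{gl}(2,\mathbb R)\times\mathfrak{gl}(2,\mathbb R))$, Harinck and Jacquet [HJ] found six solutions outside the nilpotent cone by gluing along walls, and Harinck [Ha] completed their study. That method uses a separation of variables and local integrability. Neither is available for a general pair.

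Let $G/H$ be a reductive symmetric space with tangent space $\mathfrak q$, and let $R=\mathbb C[\mathfrak q_{\mathbb C}]^H$. For $\lambda\in\mathfrak q_{\mathbb C}$ semisimple, put
$$\mathrm{Sol}_\lambda=\{T\in\mathcal D'(\mathfrak q)^H:\ \partial(P)T=P(\lambda)T\ \text{ for all }P\in R\}.$$
No growth condition is imposed. Let $W$ be the Weyl group of a complex Cartan subspace, let $W_H(\mathfrak a)=N_H(\mathfrak a)/Z_H(\mathfrak a)$, and set
$$N=\sum_{\mathfrak a}\,[W:W_H(\mathfrak a)],$$
where $\mathfrak a$ runs over the $H$-classes of Cartan subspaces of $\mathfrak q$. We prove the following (Theorems 5.1.1 and 5.2.1).

1. For every pair and every regular $\lambda$, one has $\dim\mathrm{Sol}_\lambda=N$. An explicit basis consists of analytic continuations of Fourier transforms of regular $H$-orbits.
2. For nice pairs, $\dim\mathrm{Sol}_\lambda=N$ for all $\lambda$. For other pairs $\dim\mathrm{Sol}_\lambda\ge N$, and the inequality can be strict.
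3. Let $x$ be a semisimple point of $G/H$, and let $W_x,N_x$ be attached to its centralizer. The germs at $x$ of invariant eigendistributions form a space of dimension $[W:W_x]N_x$ for generic infinitesimal character, and for every character if the pair is nice. In all cases, each germ is a finite combination, with analytic coefficients, of Fourier transforms of invariant distributions on a nilpotent cone.

As far as I recall, a formula of type (1) for generic $\lambda$ is conjectured at the end of [Se]. I claim no priority for the statement.

The proof rests on one graded $R$-module $L$, dual to the invariant distributions supported on the nilpotent cone. Part 1 contains two finiteness results for commuting varieties. In Part 2 we test distributions against Gaussians and deduce that $L$ is finitely generated, of rank at most $N$. In Part 3 we identify the solution spaces with the duals of the fibres of $L$. The expansions used there are analogues of those of Barbasch and Vogan [BV] and of Rader and Rallis [RR].

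Part 4 constructs $N$ solutions and proves their independence by Laplace's method. The use of contours with bounded real part comes from [Ro]. Morse theory on the same complex orbits appears in Grinberg's work [Gr]. Part 5 collects the results and indicates what remains open.

## 1. Preliminaries

### 1.1. Notation

Let $G$ be a reductive group of Harish-Chandra's class, $\sigma$ an involution of $G$, and $H$ an open subgroup of $G^\sigma$. Choose a Cartan involution $\theta$ commuting with $\sigma$, and put $K=H^\theta$. Let $B$ be a symmetric bilinear form on $\mathfrak g$, invariant under $G$, $\sigma$ and $\theta$, such that $-B(X,\theta X)$ is positive definite. On $\mathfrak g_{\mathbb C}$ put
$$X^*=-\theta\bar X,\qquad (X|Y)=B(X,Y^*),\qquad |X|^2=(X|X).$$
Let $H_{\mathbb C}\subset\mathrm{Int}(\mathfrak g_{\mathbb C})$ be generated by $\mathrm{Ad}\,H$ and $\exp\mathrm{ad}\,\mathfrak h_{\mathbb C}$. Its unitary elements form a maximal compact subgroup $U$. The complexification of $\mathrm{Ad}\,K$ is denoted by $K_{\mathbb C}$.

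"Regular" always means regular semisimple. We use the following facts from [KR].

- The algebra $R$ is polynomial on homogeneous generators $P_1,\dots,P_r$, which we take real on $\mathfrak q$. It is unchanged when $H$ is replaced by $H^0$. It restricts isomorphically onto the $W$-invariants of each complex Cartan subspace.
- The ideal $\mathfrak m=(P_1,\dots,P_r)$ of $R$ defines the nilpotent cone, whose only closed orbit is $\{0\}$.
- For $\lambda$ regular, $\Omega_\lambda=\{\zeta:P(\zeta)=P(\lambda)\text{ for all }P\in R\}$ is a single $H^0_{\mathbb C}$-orbit, along which the $dP_i$ are independent. It meets each complex Cartan subspace in $|W|$ points.

We write $\mathfrak m_\lambda\subset R$ for the ideal of $\lambda$. The gradients $V_i=\operatorname{grad}P_i$ are invariant vector fields. They are tangent to each Cartan subspace and span it at regular points. Hence they span the tangent space of $\operatorname{Spec}R$ at regular values.

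The operator $\partial(P)$ is defined by $\partial(P)e^{B(\zeta,\cdot)}=P(\zeta)e^{B(\zeta,\cdot)}$. We put
$$\hat f(\zeta)=\int_{\mathfrak q}f(X)e^{B(\zeta,X)}dX .$$
Let $\mathcal D_{\rm pol}$ be the algebra of $H$-invariant differential operators on $\mathfrak q$ with polynomial coefficients. It contains the Euler field $E$ and the operators $\delta_i=B(X,V_i(\partial))$, which satisfy
$$[\partial(P),\delta_i]=\partial(V_iP).\tag{1}$$

We also use the theorem of Kempf and Ness [KN]. For a unitary representation of a compact group, an orbit of the complexified group is closed if and only if the norm has a critical point on it. These critical points then form one orbit of the compact group.

### 1.2. Cartan subspaces and normal elements

Call $\xi\in\mathfrak q_{\mathbb C}$ *normal* if $[\xi,\xi^*]=0$. This means that $\xi$ is a critical point of the norm on $H_{\mathbb C}\xi$. In particular, a normal nilpotent element is zero.

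**Lemma 1.2.1.** *Let $\xi$ be normal. On $H_{\mathbb C}\xi$, the function $|\zeta|^2-|\xi|^2$ is nonnegative and vanishes exactly on $U\xi$. Its Hessian is positive definite transversally to $U\xi$. The same holds for $H\xi$ and $K\xi$.*

*Proof.* By the polar decompositions of $H_{\mathbb C}$ and $H$, it suffices to consider $t\mapsto|e^{t\,\mathrm{ad}Z}\xi|^2$ with $Z^*=Z$. Its derivative at $0$ is $2B(Z,[\xi,\xi^*])=0$. Its second derivative is $4|[Z,e^{t\,\mathrm{ad}Z}\xi]|^2$, which is everywhere positive unless $[Z,\xi]=0$. ∎

For $\lambda$ regular, put
$$Z_\lambda=\{\xi\in\Omega_\lambda:[\xi,\bar\xi]=0\}.$$
An element of $\Omega_\lambda$ lies in $Z_\lambda$ exactly when its centralizer in $\mathfrak q_{\mathbb C}$ is $\mathfrak a_{\mathbb C}$ for a Cartan subspace $\mathfrak a$ of $\mathfrak q$. Let $Z^0_\lambda$ be the subset where $\mathfrak a$ is $\theta$-stable. Its elements are normal.

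**Lemma 1.2.2.** *The set $Z_\lambda$ consists of $N$ orbits of $H$. Each meets $Z^0_\lambda$ in one $K$-orbit. These $N$ orbits of $K$ are separated by $\mathbb C[\mathfrak q_{\mathbb C}]^K$.*

*Proof.* The group $W_H(\mathfrak a)\subset W$ acts freely on the $|W|$ points of $\mathfrak a_{\mathbb C}\cap\Omega_\lambda$, which gives the count. Every Cartan subspace is $H$-conjugate to a $\theta$-stable one [OM], so the second assertion follows from Lemma 1.2.1. By [KN], distinct $K$-orbits of normal elements lie in distinct closed $K_{\mathbb C}$-orbits. Invariant polynomials separate such orbits. ∎

### 1.3. Two commuting varieties

The Jacobi identity and the invariance of $B$ give the classical relation
$$([X,X^*]\,|\,[Y,Y^*])=|[X,Y^*]|^2-|[X,Y]|^2.\tag{2}$$
Let $I\subset\mathbb C[\mathfrak q_{\mathbb C}\times\mathfrak q_{\mathbb C}]$ be the ideal generated by the coordinates of $[X,\zeta]$. Let $J\subset\mathbb C[\mathfrak q_{\mathbb C}]$ be the ideal generated by those of $[\zeta,\theta\zeta]$.

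**Lemma 1.3.1.** *The algebra $\mathcal C=(\mathbb C[\mathfrak q_{\mathbb C}\times\mathfrak q_{\mathbb C}]/I)^{H_{\mathbb C}}$ is finite over $R\otimes R$.*

*Proof.* By the graded Nakayama lemma, it suffices to show that a commuting pair $(X,Y)$ of nilpotent elements with closed orbit is zero. We may assume that the pair has minimal norm in its orbit. Then $[X,X^*]+[Y,Y^*]=0$, and (2) gives $-|[X,X^*]|^2=|[X,Y^*]|^2$. So $X$ and $Y$ are normal, hence zero. ∎

**Proposition 1.3.2.** *The algebra $\mathcal K=(\mathbb C[\mathfrak q_{\mathbb C}]/J)^K$ is a finite $R$-module of rank at most $N$.*

*Proof.* Take a closed $K_{\mathbb C}$-orbit in the zero set of $J$, and a point $\zeta=x+iy$ of minimal norm on it, with $x,y\in\mathfrak q$. The equation $[\zeta,\theta\zeta]=0$ reads
$$[x,x^*]=[y,y^*],\qquad [y,x^*]+[x,y^*]=0.$$
Minimality says that the $\theta$-fixed part of $[\zeta,\zeta^*]$ vanishes, that is, $[y,x^*]=[x,y^*]$. Thus $[x,y^*]=0$, and (2) becomes
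$$|[x,x^*]|^2=-|[x,y]|^2.$$
Therefore $x,y,x^*,y^*$ commute with each other, and $\zeta$ is normal. If $\zeta$ is nilpotent, it is zero, which proves finiteness. If $\zeta\in\Omega_\lambda$ with $\lambda$ regular, then $\zeta\in Z^0_\lambda$.

Now fix a regular $\lambda$, and let $C_\lambda$ be the subscheme of $\Omega_\lambda$ defined by $J$. At $\zeta\in C_\lambda$, the derivative of $[\zeta,\theta\zeta]$ along $[Z,\zeta]$, for $Z\in\mathfrak h_{\mathbb C}$, is
$$\mathrm{ad}(\zeta)\,\mathrm{ad}(\theta\zeta)(Z-\theta Z).$$
The elements $\zeta$ and $\theta\zeta$ are regular in the same Cartan subspace. So this derivative vanishes only if $[Z-\theta Z,\zeta]=0$. The Zariski tangent space of $C_\lambda$ at $\zeta$ is therefore that of $K_{\mathbb C}\zeta$.

It follows that $C_\lambda$ is smooth and is a disjoint union of open and closed $K_{\mathbb C}$-orbits. Each of these meets $Z^0_\lambda$. Hence $\mathcal K/\mathfrak m_\lambda\mathcal K=\mathbb C[C_\lambda]^K$ has dimension at most $N$. ∎

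## 2. Invariant distributions on the nilpotent cone

### 2.1. Gaussian test functions

Put $\kappa(\zeta)=-\frac12B(\zeta,\theta\zeta)$, so that
$$\operatorname{Re}\kappa(\zeta)=|\operatorname{Re}\zeta|^2-\tfrac12|\zeta|^2.\tag{3}$$
The map $f\mapsto\hat f$ sends $\mathbb C[\mathfrak q_{\mathbb C}]e^{-|X|^2/2}$ onto $\mathcal F=\mathbb C[\mathfrak q_{\mathbb C}]e^{\kappa}$. Consider the $R$-module
$$M=\mathcal F^K/(\mathfrak h\mathcal F)^K.$$

**Lemma 2.1.1.** *The module $M$ is finitely generated, of rank at most $N$.*

*Proof.* For $Z\in\mathfrak h$ we have $Z(pe^\kappa)=(Zp+p\,Z\kappa)e^\kappa$, and $Z\kappa=\pm B(Z,[\zeta,\theta\zeta])$. Filter $M$ by the degree of $p$. Then $\operatorname{gr}M$ is a quotient of $\mathcal K$, so $M$ is finitely generated. The modules $M$ and $\operatorname{gr}M$ have the same rank, since the rank is determined by the growth of the filtration. ∎

### 2.2. The module $L$

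Let $\mathcal H^k$ be the space of invariant tempered distributions killed by $\partial(\mathfrak m^k)$, and let $\mathcal H=\bigcup_k\mathcal H^k$. Thus $\mathcal H$ consists of the Fourier transforms of the invariant tempered distributions supported on the nilpotent cone. It is stable under $\mathcal D_{\rm pol}$.

Hermite functions are dense in the Schwartz space. So $T\mapsto(\hat f\mapsto T(f))$ is an embedding
$$\mathcal H^k\hookrightarrow(M/\mathfrak m^kM)^*.\tag{4}$$
Each $\mathcal H^k$ is therefore finite dimensional. It is also $E$-stable, so $\mathcal H=\bigoplus_\nu\mathcal H_\nu$, where $\mathcal H_\nu$ is the generalized eigenspace of $E$ of weight $\nu$.

Every nonzero $S\in\mathcal H_\nu$ is sent to a nonzero element of $\mathcal H^1$ by some homogeneous $\partial(P)$. Hence the weights lie in $\Lambda+\mathbb N$, where $\Lambda$ is the finite set of weights of $\mathcal H^1$. It follows that each $\mathcal H_\nu$ lies in some $\mathcal H^k$. Define
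$$L=\bigoplus_\nu\mathcal H_\nu^*,\qquad \widehat{\mathcal H}=L^*=\prod_\nu\mathcal H_\nu.$$
Then $L$ is a right $\mathcal D_{\rm pol}$-module, and a graded $R$-module through $P\mapsto\partial(P)$.

**Proposition 2.2.1.** *The $R$-module $L$ is finitely generated, of rank at most $N$. It is locally free at every regular value.*

*Proof.* We have $L/\mathfrak m^kL=(\mathcal H^k)^*$. The graded Nakayama lemma gives finite generation. By (4), $\dim L/\mathfrak m^kL\le\dim M/\mathfrak m^kM$. Letting $k\to\infty$ gives $\operatorname{rk}L\le\operatorname{rk}M\le N$.

By (1), the $\delta_i$ define a connection on $L$ over the set of regular values. A coherent sheaf with a connection on a smooth complex variety is locally free. ∎

Let $\mathcal A$ be the algebra of $\mathfrak h$-invariant polynomial differential operators, modulo those in the left ideal generated by the vector fields of $\mathfrak h$. Consider the condition
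$$\text{the algebra }\mathcal A\text{ is simple.}\tag{S}$$
A pair is *nice* if its complex restricted root multiplicities satisfy $m_\alpha+m_{2\alpha}\le2$. Levasseur and Stafford [LS] proved that, for nice pairs, the radial part map is injective on $\mathcal A$ and has simple image. So nice pairs satisfy (S). By [BLNS], (S) still holds if irreducible factors of the complexified pair are also allowed to be $(\mathfrak{sl}_{2n},\mathfrak{sp}_{2n})$, $(\mathfrak{so}_{2n},\mathfrak{so}_{2n-1})$ or $(\mathfrak e_6,\mathfrak f_4)$. The centre of $\mathfrak g$ only contributes a Weyl algebra as a tensor factor.

The next argument is similar to the Cohen–Macaulay argument for Cherednik algebras in [EGL].

**Proposition 2.2.2.** *Under (S), the $R$-module $L$ is free.*

*Proof.* The module for $H$ is a direct summand of the module for $H^0$, and graded projective modules are free. So we may assume that $H$ is connected, and it suffices to prove local freeness. Now $L$ is an $\mathcal A$-module. The algebra $R$ embeds in $\mathcal A$, as one sees from the action on invariant polynomials.

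The operators $\operatorname{ad}\partial(P)$ are locally nilpotent on $\mathcal A$. Hence all localizations of $L$ over $R$ are naturally $\mathcal A$-modules. By the Čech complex, so are the local cohomology groups $H^i_{\mathfrak p}(L_{\mathfrak p})$.

Suppose that $\mathfrak p$ is minimal among the primes where $L$ is not free. Then $\mathfrak p\neq0$, and $\operatorname{Ext}^j_R(L,R)_{\mathfrak p}$ has finite length for $j>0$. By local duality, $H^i_{\mathfrak p}(L_{\mathfrak p})$ is killed by a power of $\mathfrak p$ for $i<\operatorname{ht}\mathfrak p$. Its annihilator in $\mathcal A$ is then a nonzero two-sided ideal, so this group vanishes. Thus $L_{\mathfrak p}$ has maximal depth over a regular local ring, and is free. This is a contradiction. ∎

## 3. Behaviour of eigendistributions near the origin

### 3.1. Admissible systems

Let $\mathcal O$ be the ring of holomorphic germs at $0\in\mathfrak q_{\mathbb C}$. Let $\mathcal D$ be the algebra of $U$-invariant differential operators with coefficients in $\mathcal O$. Let $\mathcal I\subset\mathcal D$ consist of those in the left ideal generated by the vector fields of $\mathfrak h$.

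A germ of distribution at $0\in\mathfrak q$ is called invariant if it is killed by $\mathfrak h$ and fixed by $K$. These germs form a $\mathcal D/\mathcal I$-module.

**Definition 3.1.1.** Operators $D_1,\dots,D_r\in\mathcal D$ of positive orders $d_i$ form an *admissible system* if:

- they commute on invariant germs of distributions;
- their principal symbols at $0$, denoted by $p_i\in R$, are such that $R$ is finite over $\mathbb C[p_1,\dots,p_r]$.

Then $R$ is free over $\mathbb C[p_1,\dots,p_r]$. Its rank $e$ is the *degree* of the system.

**Lemma 3.1.2.** *For an admissible system, there are $u_1=1,u_2,\dots,u_m\in\mathcal D_{\rm pol}$ such that*
$$\mathcal D=\sum_{j,\alpha}\mathcal O^Uu_jD^\alpha+\mathcal I.$$
*If $D_i=\partial(P_i)$, elements of $\mathcal D_{\rm pol}$ have such a decomposition with polynomial coefficients.*

*Proof.* By Lemma 1.3.1, we can choose $u_j$ whose principal symbols are bihomogeneous and generate $\mathcal C$ over $R\otimes\mathbb C[p_1,\dots,p_r]$.

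Let $s(X,\zeta)$ be the principal symbol of an element of $\mathcal D$ of order $b$. Let $\mathcal V$ be the $\mathcal O$-module generated by the symbols of the $u_jD^\alpha$ of order $b$, together with the elements of $I$ homogeneous of degree $b$ in $\zeta$.

The lowest Taylor term of $s$ in $X$ is an invariant polynomial. By the choice of the $u_j$, it is also the lowest term of an invariant element of $\mathcal V$. Subtracting and repeating, we approximate $s$ to any order by elements of $\mathcal V$. Krull's intersection theorem gives $s\in\mathcal V$. Averaging over $U$ makes the coefficients of the symbols of the $u_jD^\alpha$ invariant.

The symbols of the vector fields of $\mathfrak h$ generate $I$, so we conclude by induction on $b$. In the polynomial case no approximation is needed. ∎

**Lemma 3.1.3.** *Let $T$ be a joint eigenvector of an admissible system in any $\mathcal D/\mathcal I$-module. Then $\mathcal DT$ is generated over $\mathcal O^U$ by finitely many generalized eigenvectors of $E$.*

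*Proof.* The entries of the column $Y=(u_jT)_j$ generate $\mathcal DT$ over $\mathcal O^U$. Hence
$$EY=AY,\qquad A\in\mathrm M_m(\mathcal O^U).\tag{5}$$
For a row $a\in(\mathcal O^U)^m$ we have $E(aY)=(\nabla a)Y$, where $\nabla a=Ea+aA$. It suffices to find a basis of $(\mathcal O^U)^m$ made of generalized eigenvectors of $\nabla$.

Let $F^k$ be the space of rows vanishing to order at least $k$. Write $a_l$ for the homogeneous terms of $a$, and use the norms
$$\|a\|_\varepsilon=\sum_l\varepsilon^l\sup_{|X|\le1}|a_l(X)|.$$
On $F^k$, the operator $E^{-1}$ has norm at most $1/k$. Multiplication by $A$ is bounded uniformly for small $\varepsilon$. For large $k$, a Neumann series therefore shows that $\nabla-\nu$ is bijective on $F^k$, for each eigenvalue $\nu$ of $A(0)$.

Generalized $\nu$-eigenvectors thus lift from the finite dimensional space $F^0/F^k$ to $F^0$. Hence they also lift from $F^0/F^1=\mathbb C^m$. Lifting a Jordan basis of $A(0)$ gives the required basis. ∎

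### 3.2. Convergent expansions

Give $X^\alpha\partial^\beta$ the weight $|\alpha|-|\beta|$. An element of $\mathcal D$ is a series of homogeneous elements of $\mathcal D_{\rm pol}$, with weights bounded below. This makes $\widehat{\mathcal H}$ a left $\mathcal D/\mathcal I$-module. By transposition $L$ is a right module, and only finite sums occur there.

By Lemma 3.1.2 applied to the $\partial(P_i)$, the germs $\sum a_jS_j$ with $a_j\in\mathcal O^U$ and $S_j\in\mathcal H$ also form a $\mathcal D$-module. We denote it by $\mathcal O^U\mathcal H$.

**Lemma 3.2.1.** *Expanding the $a_j$ in Taylor series defines an injective $\mathcal D$-linear map $\mathcal O^U\mathcal H\to\widehat{\mathcal H}$.*

*Proof.* Let $T=\sum a_jS_j$, with each $S_j$ in a single weight space. The formal series gives the asymptotic expansion of $T(tX)$ as $t\to0^+$, in the functions $t^\nu\log^lt$. So it depends only on $T$.

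Suppose that the series vanishes. Then each weight component of $(a_j)$ lies in the module $\mathrm{Rel}$ of $R$-linear relations among the $S_j$. Krull's theorem gives $(a_j)\in\mathcal O\cdot\mathrm{Rel}$, so $T=0$.

Linearity follows from $\mathcal D=\mathcal O^U\mathcal D_{\rm pol}+\mathcal I$. ∎

**Theorem 3.2.2.** *Let $D_1,\dots,D_r$ be an admissible system of degree $e$.*

1. *$L$ is a finitely generated module over the polynomial algebra $\mathbb C[D_1,\dots,D_r]$, of rank $e\operatorname{rk}_RL$. It is free if $L$ is free over $R$.*
2. *For $c\in\mathbb C^r$, every invariant germ $T$ with $D_iT=c_iT$ for all $i$ belongs to $\mathcal O^U\mathcal H$. These germs form a space isomorphic to the dual of $L/\sum_iL(D_i-c_i)$.*

*Proof.* (1) The commutators $[D_i,D_j]$ kill $\mathcal H$, so they act by zero on $L$. We have $D_i=\partial(p_i)+(\text{terms of weight}>-d_i)$. Filter $L$ by the real part of the weight. The associated graded module is $L$ with its action of $\mathbb C[p_1,\dots,p_r]$. Finite generation, rank and freeness pass from the graded module to the filtered one.

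(2) Let $T$ be such a germ. By Lemma 3.1.3, $\mathcal DT=\sum\mathcal O^US_j$, with $S_j$ of generalized weight $\nu_j$. By dilation, each $S_j$ extends uniquely to a distribution on $\mathfrak q$ of the same generalized weight. This extension is tempered and invariant.

Consider $S(tX)$ as $t\to0$, for $S\in\sum\mathcal O^US_j$. Its growth shows that $\mathcal DT$ has no nonzero vector of weight $\nu$ with $\operatorname{Re}\nu<\min_j\operatorname{Re}\nu_j$. So $\partial(\mathfrak m^k)S_j=0$ for large $k$. Thus $S_j\in\mathcal H$ and $T\in\mathcal O^U\mathcal H$.

Conversely, let $T\in\widehat{\mathcal H}$ solve the system. The generalized eigenvectors of $E$ in $\widehat{\mathcal H}$ lie in $\mathcal H$. Lemma 3.1.3, applied to the module $\widehat{\mathcal H}$, gives $T\in\mathcal O^U\mathcal H$.

By Lemma 3.2.1, germs of solutions are therefore the same as solutions in $\widehat{\mathcal H}=L^*$. ∎

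### 3.3. Extension to $\mathfrak q$

**Corollary 3.3.1.** *For every $\lambda$, one has $\mathrm{Sol}_\lambda\simeq(L/\mathfrak m_\lambda L)^*$.*

*Proof.* Take $D_i=\partial(P_i)$. We must show that a germ of solution $T$ extends uniquely to an element of $\mathrm{Sol}_\lambda$.

The matrix $A$ in (5) can now be chosen polynomial and depending only on $\lambda$, and (5) holds wherever $T$ is a solution. Define $\Phi(t,X)$ by $t\partial_t\Phi=A(tX)\Phi$ and $\Phi(1,X)=1$. It is invertible, invariant, and real analytic on $(0,\infty)\times\mathfrak q$. On a ball centred at $0$, equation (5) is equivalent to
$$Y(tX)=\Phi(t,X)Y(X).$$
This formula extends $Y$, and with it $T=Y_1$, uniquely to $\mathfrak q$. The extension is $K$-invariant.

Let $D$ be a differential operator with polynomial coefficients such that $DT=0$ near $0$. For a test function $f$, the same formula shows that $t\mapsto\langle(DT)(t\,\cdot),f\rangle$ is real analytic. It vanishes for small $t$, so $DT=0$ on $\mathfrak q$. Apply this to the vector fields of $\mathfrak h$ and to $\partial(P)-P(\lambda)$. ∎

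## 4. Analytic continuation of orbital integrals

### 4.1. Construction of the solutions

Let $\mathfrak a$ be a Cartan subspace. Fix an invariant measure on $H/Z_H(\mathfrak a)$, compatibly with conjugation of $\mathfrak a$. For $y\in\mathfrak a^{\rm reg}$ and a Schwartz function $F$, put
$$\mu_y(F)=\int_{H/Z_H(\mathfrak a)}F(hy)\,dh.$$
Derivatives in $y$ are expressed through the fields $V_i$. Weyl's integration formula and Sobolev's inequality then show that $y\mapsto\mu_y$ is a smooth family of tempered distributions. For $\xi=iy$, define
$$T_\xi(f)=\int_{H/Z_H(\mathfrak a)}\hat f(h\xi)\,dh.$$
This is the Fourier transform of $\mu_y$, and it lies in $\mathrm{Sol}_\xi$. With $V_i$ differentiating in $\xi$, we have
$$V_iT_\xi=\delta_iT_\xi.\tag{6}$$

**Proposition 4.1.1.** *The family $T_\xi$ continues holomorphically along every path in $\mathfrak a_{\mathbb C}^{\rm reg}$ starting at $iy$. The continuation lies in $\mathrm{Sol}_\xi$ and satisfies (6). It is a finite sum*
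$$T_\xi=\sum_j\Phi_j(\xi,X)\,Y_j,$$
*where the $Y_j$ are fixed tempered distributions and the $\Phi_j$ are holomorphic. Locally uniformly in $\xi$, one has $|\Phi_j(\xi,X)|\le Ce^{C|X|}$ for $X\in\mathfrak q_{\mathbb C}$.*

*Proof.* Transpose the radial parts of the $\partial(P_i)$ by Weyl's formula. This gives differential operators $\Lambda_i$ in $\xi$, with coefficients in $\mathbb C[\mathfrak a_{\mathbb C}^{\rm reg}]$ and principal symbols $P_i|_{\mathfrak a}$, such that
$$\Lambda_iT_\xi=P_i(X)T_\xi.$$
Let $v_1=1,\dots,v_{|W|}$ be a homogeneous basis of $S(\mathfrak a_{\mathbb C})$ over its $W$-invariants, with degrees $b_j$. By induction on $b$, any operator of order at most $b$ with coefficients in $\mathbb C[\mathfrak a_{\mathbb C}^{\rm reg}]$ is a combination, with such coefficients, of the $\partial(v_j)\Lambda^\alpha$ of order at most $b$.

So the column $Y(\xi)=(\partial(v_j)T_\xi)_j$ satisfies equations
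$$\partial_vY=A_v(\xi,X)Y\qquad(v\in\mathfrak a_{\mathbb C}).$$
The $(j,k)$ entry of $A_v$ is regular in $\xi$, and is an invariant polynomial in $X$ of degree at most $b_j+1-b_k$. After conjugation by $\operatorname{diag}((1+|X|)^{b_j})$, the matrix is $O(1+|X|)$. By Gronwall's inequality, its resolvent along a path is an invariant entire function of $X$ of exponential type.

Integrate along the radii of a ball in $\mathfrak a_{\mathbb C}^{\rm reg}$ centred at $iy$. This gives a holomorphic family which agrees with $Y$ on $i\mathfrak a$. By the identity theorem, it satisfies all the equations above, as well as the eigenvalue equations. Repeating this along a chain of balls gives the continuation. ∎

**Definition 4.1.2.** An element $\xi=x+iy$, with $x,y\in\mathfrak a$, is *accessible* if $sx+iy$ is regular for $0\le s\le1$. In that case $T_\xi$ denotes the continuation along this segment.

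An inaccessible element satisfies $\operatorname{Re}\big(\alpha(y)\overline{\alpha(x)}\big)=0$ for some root $\alpha$, which is a proper real algebraic condition. Hence, for $\lambda$ in a dense open set, all elements of $Z_\lambda$ are accessible. We then obtain $N$ distributions $T_\xi\in\mathrm{Sol}_\lambda$, indexed by $H\backslash Z_\lambda$.

### 4.2. Deformation of the real orbits

Fix a $\theta$-stable $\mathfrak a$ and an accessible $\xi=x+iy\in\mathfrak a_{\mathbb C}$. Put $\xi_s=sx+iy$. Choose $\varepsilon>0$ so that $\xi_s$ is regular on the rectangle
$$\Delta=\{s=a+ib:\ 0\le a\le1+\varepsilon,\ |b|\le\varepsilon\}.$$
The set $\mathcal Y=\{(s,\zeta):\zeta\in\Omega_{\xi_s}\}$ is closed in $\Delta\times\mathfrak q_{\mathbb C}$. The map $(s,h)\mapsto(s,h\xi_s)$ identifies it with $\Delta\times H_{\mathbb C}/Z_{H_{\mathbb C}}(\mathfrak a)$.

On the second factor, let $\omega$ be the holomorphic volume form obtained from $d\zeta/(dP_1\cdots dP_r)$ on $\Omega_y$. It is real on $H/Z_H(\mathfrak a)$ and invariant up to sign. Orient $H/Z_H(\mathfrak a)$ by $\omega$, and rescale $\omega$ so that it induces $dh$.

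**Lemma 4.2.1.** *There are $U$-equivariant diffeomorphisms $\tau_s:\Omega_{\xi_{ib}}\to\Omega_{\xi_s}$, smooth in $s=a+ib$, such that*
$$\tau_s(\xi_{ib})=\xi_s,\qquad|\tau_s(\zeta)-\zeta|\le a|x|.$$

*Proof.* At $\zeta=h\xi_s$, let $v(s,\zeta)$ be the vector of least norm in $hx+[\mathfrak h_{\mathbb C},\zeta]$. The subspace $[\mathfrak h_{\mathbb C},\zeta]$ is the $B$-orthogonal of $h\mathfrak a_{\mathbb C}$. Elements of $\mathfrak a_{\mathbb C}$ are normal, so Lemma 1.2.1 gives
$$|v|=\sup_{0\neq w\in\mathfrak a_{\mathbb C}}\frac{|B(hx,hw)|}{|hw|}\le\sup_{0\neq w\in\mathfrak a_{\mathbb C}}\frac{|B(x,w)|}{|w|}=|x|.$$
The field $\partial_a+v$ is smooth, $U$-invariant and tangent to $\mathcal Y$. It is bounded and $\mathcal Y$ is closed, so its flow exists across $\Delta$. This defines $\tau_s$.

Finally, $\mathfrak a_{\mathbb C}$ is stable under $*$, so it is Hermitian-orthogonal to $[\mathfrak h_{\mathbb C},\xi_s]$. Hence $v(s,\xi_s)=x$. ∎

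Put $\Gamma_s=\tau_s(H\xi_{ib})$. These are closed, oriented, $K$-stable submanifolds, and their union is closed in $\mathcal Y$. Since $H\xi_{ib}\subset i\mathfrak q$, formula (3) gives
$$\operatorname{Re}\kappa(\zeta)\le a^2|x|^2-\tfrac12|\zeta|^2\qquad(\zeta\in\Gamma_s).\tag{7}$$

### 4.3. Linear independence

For $p\in\mathbb C[\mathfrak q_{\mathbb C}]^K$ and $t\ge1$, define $f_t$ by $\hat f_t=pe^{t\kappa}$. It is a polynomial times $e^{-|X|^2/2t}$. By Proposition 4.1.1, $T_\xi(f_t)$ is well defined.

**Proposition 4.3.1.** *Let $n_\xi=\dim Hy-\dim Ky$. There is a constant $c_\xi\ne0$, independent of $p$, such that as $t\to+\infty$,*
$$T_\xi(f_t)=t^{-n_\xi/2}e^{t\kappa(\xi)}\big(c_\xi\,p(\xi)+o(1)\big).$$

*Proof.* We have no bound on the volume of $\Gamma_s$ at infinity, so we first reduce to a compact part.

The function $\varphi_t(s)=T_{\xi_s}(f_t)$ is holomorphic on $\Delta$. By Proposition 4.1.1 and Cauchy's estimates, it is $O(e^{C_0t})$ for some $C_0$, uniformly on $\Delta$. Choose $\chi\in C_c^\infty(\mathfrak q_{\mathbb C})$ equal to $1$ for $|\zeta|\le\rho$, where $\rho>|\xi|$ will be fixed later. Put
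$$\psi_t(s)=\int_{\Gamma_s}\chi\hat f_t\,\omega,\qquad C_1=\max\big(C_0,(1+\varepsilon)^2|x|^2\big).$$
The constant $C_1$ does not depend on $\rho$, though the implied constants below may. By (7), $\psi_t=O(e^{C_1t})$.

On the side $a=0$ of $\Delta$, the contour is the orbit defining $T_{\xi_s}$. There we have $\varphi_t-\psi_t=O(e^{-\rho^2t/2})$.

The form $\hat f_t\,\omega\wedge ds$ is holomorphic of top degree on $\mathcal Y$, hence closed. Integration along the fibres $\Gamma_s$ commutes with $d$. So $d(\psi_t\,ds)$ is, up to sign, the fibre integral of $d\chi\wedge\hat f_t\,\omega\wedge ds$. By (7),
$$\partial_{\bar s}\psi_t=O\big(e^{(C_1-\rho^2/2)t}\big).$$
The Cauchy transform $\eta_t$ of $\partial_{\bar s}\psi_t$ on $\Delta$ satisfies the same bound.

The function $\varphi_t-\psi_t+\eta_t$ is continuous on $\Delta$ and holomorphic inside. It is $O(e^{C_1t})$ on $\Delta$, and $O(e^{(C_1-\rho^2/2)t})$ on the side $a=0$. Let $\gamma>0$ be the harmonic measure of this side seen from $s=1$. By the two-constants theorem, the value at $1$ is $O(e^{(C_1-\gamma\rho^2/2)t})$. Taking $\rho$ large, we get
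$$T_\xi(f_t)=\int_{\Gamma_1}\chi\,p\,e^{t\kappa}\omega+O\big(e^{t(\operatorname{Re}\kappa(\xi)-1)}\big).\tag{8}$$

We now study the phase on $\Gamma_1$. By (3) and (7),
$$\operatorname{Re}\kappa(\zeta)-\operatorname{Re}\kappa(\xi)\le-\tfrac12\big(|\zeta|^2-|\xi|^2\big).$$
Consider the two functions $|\tau_1(\zeta)|^2-|\xi|^2$ and $|\zeta|^2-|y|^2$ on $\Omega_{iy}$. By Lemmas 1.2.1 and 4.2.1, both are nonnegative, vanish exactly on $U\cdot iy$, and have nondegenerate transverse Hessians. So they are comparable on compact sets.

Restrict them to $H\cdot iy$, and apply the last assertion of Lemma 1.2.1. It follows that $\operatorname{Re}\kappa$ attains its maximum on $\Gamma_1$ exactly along $K\xi$, with negative definite transverse Hessian. The codimension of $K\xi$ in $\Gamma_1$ is $n_\xi$. The points of $K\xi$ are critical for $\kappa$ on $\Omega_\xi$, because $[\xi,\theta\xi]=0$.

Next, $\omega$ does not vanish on the tangent space of $\Gamma_1$ at $\xi$. Indeed, suppose that this space contains both $w$ and $iw$. The Hessian of $\kappa$ takes opposite values on these two vectors, and its real part is nonpositive on both. So both are tangent to $K\xi$. The tangent space of $K\xi$ is totally real, since the centralizer of $\xi$ is stable under complex conjugation. Thus $w=0$. The tangent space of $\Gamma_1$ is therefore totally real of half dimension, and $\omega$ is nonzero on it.

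Laplace's method now applies to (8). In a tubular neighbourhood of $K\xi$, rescale the normal variable by $t^{-1/2}$ and use dominated convergence. The functions $p$ and $\kappa$ are constant on $K\xi$, so we obtain the stated formula. The constant $c_\xi$ is the integral over $K\xi$ of the density obtained from $\omega$ by a complex Gaussian integration in the normal directions. This density is $K$-invariant and nowhere zero, so $c_\xi\neq0$. ∎

**Corollary 4.3.2.** *If all elements of $Z_\lambda$ are accessible, the $N$ distributions $T_\xi$, $\xi\in H\backslash Z_\lambda$, are linearly independent. They remain so under continuation along any path of regular values in $\operatorname{Spec}R$.*

*Proof.* Choose representatives $\xi_1,\dots,\xi_N$ in $Z^0_\lambda$, and suppose that $\sum a_jT_{\xi_j}=0$ is a nontrivial relation. Among the indices with $a_j\ne0$, choose $k$ for which $t^{-n_{\xi_k}/2}e^{t\operatorname{Re}\kappa(\xi_k)}$ is largest for large $t$. By Lemma 1.2.2, there is a $K$-invariant $p$ with $p(\xi_k)=1$ and $p(\xi_j)=0$ for $j\ne k$. Proposition 4.3.1 gives $a_kc_{\xi_k}=0$, a contradiction.

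Suppose now that a linear combination of the continued families vanishes at one regular value. By (6), all its derivatives in the parameter vanish there. So it vanishes identically, and its coefficients are zero. ∎

## 5. Invariant eigendistributions on $\mathfrak q$ and on $G/H$, and perspectives

### 5.1. The tangent space

**Theorem 5.1.1.** *Let $(\mathfrak g,\mathfrak h)$ be any real reductive symmetric pair.*

1. *The module $L$ has rank $N$. For every $\lambda$, one has $\mathrm{Sol}_\lambda\simeq(L/\mathfrak m_\lambda L)^*$ and $N\le\dim\mathrm{Sol}_\lambda<\infty$.*
2. *For every regular $\lambda$,*
$$\dim\mathrm{Sol}_\lambda=\sum_{\mathfrak a}[W:W_H(\mathfrak a)].$$
*When all elements of $Z_\lambda$ are accessible, the $T_\xi$, $\xi\in H\backslash Z_\lambda$, form a basis. Their continuation along a path of regular values gives a basis at any other regular value.*
3. *If the pair satisfies (S), in particular if it is nice, the dimension formula holds for every $\lambda$.*

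*Proof.* By Corollaries 3.3.1 and 4.3.2, the fibre of $L$ at some regular value has dimension at least $N$. By Proposition 2.2.1, $L$ is locally free of rank at most $N$ at all regular values. So its rank is $N$. Every fibre of a finitely generated $R$-module has dimension at least the rank. Together with Corollaries 3.3.1 and 4.3.2, this gives (1) and (2). Assertion (3) follows from Proposition 2.2.2. ∎

### 5.2. The symmetric space

The algebra $\mathbb D(G/H)$ of invariant differential operators is polynomial, on generators whose principal symbols are the $P_i$.

A point $x=gH$ is *semisimple* if $\mathrm{Ad}(g\sigma(g)^{-1})$ is semisimple. The fixed algebra of this automorphism is then a reductive symmetric pair $\mathfrak g_x=\mathfrak h_x\oplus\mathfrak q_x$. The map $X\mapsto\exp(X)x$, for $X\in\mathfrak q_x$, is a slice to $Hx$.

By [Ri], the automorphism lies in a maximal $\sigma$-split torus of $\mathrm{Int}(\mathfrak g_{\mathbb C})$. So $(\mathfrak g_x,\mathfrak h_x)$ has rank $r$, and its restricted roots are roots of $(\mathfrak g,\mathfrak h)$ with the same multiplicities. In particular, it is nice if $(\mathfrak g,\mathfrak h)$ is nice.

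Let $W_x$ be its Weyl group. Let $N_x$ be its integer $N$, computed for the connected group with Lie algebra $\mathfrak h_x$. For a character $\chi$ of $\mathbb D(G/H)$, let $\mathrm{Sol}_{\chi,x}$ be the space of germs at $x$ of distributions $T$ that are killed by $\mathfrak h$ and satisfy $DT=\chi(D)T$ for all $D\in\mathbb D(G/H)$.

**Theorem 5.2.1.** *Let $x$ be a semisimple point of $G/H$.*

1. *On the slice, every element of $\mathrm{Sol}_{\chi,x}$ is a finite sum $\sum a_jS_j$. The $a_j$ are invariant analytic germs, and the $S_j$ are Fourier transforms of invariant distributions supported on the nilpotent cone of $\mathfrak q_x$.*
2. *The space $\mathrm{Sol}_{\chi,x}$ is finite dimensional, and*
$$\dim\mathrm{Sol}_{\chi,x}\ge[W:W_x]\,N_x,$$
*with equality for $\chi$ outside a proper algebraic subset.*
3. *Equality holds for every $\chi$ if $(\mathfrak g_x,\mathfrak h_x)$ satisfies (S). For a nice pair, it therefore holds for all $\chi$ and all semisimple $x$.*

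*Proof.* Let $\mathfrak r$ be an $\mathfrak h_x$-stable complement of $\mathfrak h_x$ in $\mathfrak h$. The map $(Z,X)\mapsto\exp Z\exp X\cdot x$ gives analytic, $\mathfrak h_x$-equivariant coordinates $\mathfrak r\times\mathfrak q_x$ near $x$. In these coordinates, the germs killed by $\mathfrak h$ are exactly the germs $1\otimes S$ with $S$ killed by $\mathfrak h_x$.

Write the generators of $\mathbb D(G/H)$ in these coordinates, discard the terms that differentiate in $Z$, and set $Z=0$. We obtain $\mathfrak h_x$-invariant analytic operators $D_i$ on $\mathfrak q_x$, which describe the action on $S$. They commute on invariant germs.

Their principal symbols at $0$ are the restrictions of the $P_i$ to the conormal space of $Hx$, which is $\mathfrak q_x$. Restricting further to a Cartan subspace, we see that the $D_i$ form an admissible system of degree $[W:W_x]$.

The module $L$ of the pair $(\mathfrak g_x,\mathfrak h_x)$ has rank $N_x$ by Theorem 5.1.1, and is free under (S). All three assertions now follow from Theorem 3.2.2. ∎

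### 5.3. Examples and perspectives

For the pair studied in [HJ], $|W|=8$, and the four groups $W_H(\mathfrak a)$ have orders $8,4,8,4$. So $N=1+2+1+2=6$, the number of functions found there.

For $GL(p+q,\mathbb R)/O(p,q)$, an orbit in $Z_\lambda$ is determined by the action of complex conjugation on the eigenlines, together with the signs of the real eigenlines. This pair is nice. Hence, for every $\lambda$,
$$\dim\mathrm{Sol}_\lambda=\sum_{k=0}^{\min(p,q)}\frac{(p+q)!}{2^k\,k!\,(p-k)!\,(q-k)!}.$$

Some hypothesis is needed in Theorem 5.1.1(3). Consider the rank one pair $(\mathfrak{sl}(3,\mathbb R),\mathfrak{gl}(2,\mathbb R))$ with $H$ connected (compare [Oc]). Then $\mathfrak q=\mathbb R^2\times\mathbb R^2$, and $H$ acts through $GL^+(2,\mathbb R)$ by $(u,v)\mapsto(gu,{}^tg^{-1}v)$. One finds $N=2$.

On the cone $u\cdot v=0$, with $u,v\ne0$, we have $v=c\,(-u_2,u_1)$, and the sign of $c$ is invariant. So the locally finite measure $\delta(u\cdot v)$ splits into two invariant measures. These two measures and the Dirac mass at $0$ are killed by $u\cdot v$. Taking Fourier transforms gives $\dim\mathrm{Sol}_0\ge3$.

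Two questions are not settled here. The first is to compute the fibres of $L$ at singular values when (S) fails. The second is to decide which of the germs in Theorem 5.2.1 extend to all of $G/H$.
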